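\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cnj}{Conjecture}
\newtheorem*{teointro}{Theorem \ref{teo:main}}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of Belletti's upper bound\\ for the Yokota invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Belletti's theorem that the Upper Bound Conjecture
for the Yokota invariant holds for the graphs built from the tetrahedron by
blowing up vertices and triangulating faces. The sharp bound on the growth of
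the $6j$-symbol, on which the original proof rests, is not assumed: it comes
out of the same argument as the rest of the theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The Volume Conjecture of Chen and Yang \cite{CY} predicts that the Turaev--Viro
invariants of a hyperbolic $3$-manifold at $q=e^{2\pi i/r}$ grow exponentially,
at a rate given by the volume. Belletti, Detcherry, Kalfagianni and Yang
\cite{BDKY} proved it for complements of fundamental shadow links. Their key
step was to show that the largest growth rate of a $6j$-symbol is
$v_8=3.6638\ldots$, the volume of the regular ideal octahedron.

Belletti \cite{Bel} proposed to extend this bound to the Yokota invariant $Y_r$
of any polyhedral graph $\Gamma$. The role of $v_8$ is taken by the volume of
the \emph{rectification} $\overline\Gamma$, the projective polyhedron with
$1$-skeleton $\Gamma$ whose edges are all tangent to $\partial\mathbb H^3$.
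This volume is measured after truncating along the polar planes of the
vertices. Let $c$ be whichever of $\frac{r-3}2$ and $\frac{r-1}2$ is even; we
also write $c$ for the coloring with this value on every edge.

\begin{cnj}[The Upper Bound Conjecture]\label{cnj:ub}
Let $\Gamma$ be a polyhedral graph. As $r\to\infty$ through odd integers,
\[
\frac\pi r\log|Y_r(\Gamma,col)|\leq\vol(\overline\Gamma)
+O\Big(\frac{\log r}r\Big)
\]
uniformly in the coloring $col$, with equality for $col=c$.
\end{cnj}

By \cite[Theorem 4.2]{maxvol}, $\vol(\overline\Gamma)$ is the supremum of the
volumes of the proper generalized hyperbolic polyhedra with $1$-skeleton
$\Gamma$, so the conjecture can equally be phrased with that supremum. We give
a new proof of the main result of \cite{Bel}.

\begin{teointro}
Conjecture \ref{cnj:ub} holds for every graph that can be built from the
tetrahedral graph $T$ with the following moves, used in any order:
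\begin{itemize}
\item \emph{blow-up}: replace a trivalent vertex by a small triangle;
\item \emph{triangulation}: join a new vertex inside a triangular face to its
three corners.
\end{itemize}
\end{teointro}

The proof in \cite{Bel} has two main inputs. One is the bound of \cite{BDKY},
which is proved by maximizing a function of seven variables, going through its
boundary points, non-smooth points and critical points. The other is Barrett's
Fourier duality for planar graphs \cite{Bar,BFG}, proved in \cite{Bel} with
handleslides and the connectivity of triangulations under flips. We assume
neither. On the quantum side we use only textbook recoupling rules and the
standard estimate for a quantum factorial.

The idea is that $Y_r(T,c)$ is a combination of \emph{all} the values of
$Y_r(T,\cdot)$, with positive weights of polynomial size. A rough estimate
shows that the negative values are negligible. So no value can grow faster than
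$Y_r(T,c)$, which is easy to compute, and the maximization problem never has to
be solved. The same formula, for several tetrahedra, deals with the
triangulation move. Our estimate of the negative values also settles a question
of signs that is not addressed in \cite{Bel}; see Remark \ref{rmk:sign}.

Several ingredients have earlier sources. The formula just mentioned
(Proposition \ref{prop:sum}) is a special case of Barrett's duality, and our
derivation is a shortened form of the chain-mail computation of Barrett, Faria
Martins and Garc\'ia-Islas \cite[Section 3]{BFG}, which builds on \cite{Rob}.
The constant sign of the weights was noticed in \cite{Bel}, where it is used
for sharpness; the use of vertex sums and the volume computation also come from
there. The symmetric expression \eqref{eq:sym} appears in work of Meng, Wu and
Yang \cite{MWY}, who use rough estimates like ours for symbols with six equal
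colors. What we add is Lemma \ref{lem:rough}, and the deduction of the sharp
bound from a single coloring.

Section \ref{sec:yok} collects the definitions and the recoupling rules.
Section \ref{sec:tet} estimates $Y_r(T,c)$ and the negative values of
$Y_r(T,\cdot)$. Section \ref{sec:fourier} treats the graphs built by
triangulations alone, and Section \ref{sec:ub} deduces the general case.

\section{The Kauffman bracket and the Yokota invariant}\label{sec:yok}

\subsection{The Kauffman bracket}

Let $r\geq3$ be odd. The set of colors is $I_r=\{0,2,\dots,r-3\}$. A triple of
colors is \emph{admissible} if it satisfies the triangle inequalities and its
sum is at most $2r-4$. Put $\{n\}=2\sin(2\pi n/r)$ and $[n]=\{n\}/\{1\}$, with
factorials $\{n\}!=\{1\}\cdots\{n\}$ and $[n]!=[1]\cdots[n]$, and let
\[
\Delta_a=[a+1],\qquad H(a,b)=[(a+1)(b+1)],\qquad
N=\sum_{a\in I_r}\Delta_a^2=\frac r{\{1\}^2}.
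\]
Kirby's color is the formal sum $\Omega=\sum_{a\in I_r}\Delta_a\,a$.

We write $A\preceq B$ if $A\leq r^CB$ for all $r\geq r_0$, where $C$ and $r_0$
depend only on the graph at hand, and $A\asymp B$ if $A\preceq B\preceq A$. For
example $N\asymp1$, $|H(a,b)|\preceq1$, and the number of colorings of a fixed
graph is $\preceq1$.

We denote by $\br G$ the Kauffman bracket at $q=e^{2\pi i/r}$ of a colored
framed trivalent graph $G\subseteq S^3$, in the unitary normalization. This is
the bracket of \cite{KL} divided, for each vertex, by a fixed square root of
the value of the corresponding theta graph. It is $0$ if the triple at some
vertex is not admissible, and $1$ on an admissible theta graph. We use the
following standard rules \cite{KL,Lic}; see \cite{BHMV} for the theory with
even colors.

\begin{enumerate}[(i)]
\item\label{r:fus} \emph{Fusion.} Two parallel strands may be merged along a
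segment. The color $b$ of the segment is summed over $I_r$ with weight
$\Delta_b$.
\item\label{r:ring} \emph{Encircling.} A $0$-framed meridian of color $a$
around a strand of color $b$ may be erased, at the cost of a factor
$H(a,b)/\Delta_b$.
\item\label{r:kill} \emph{Cutting.} A $0$-framed meridian of color $\Omega$
around $d\geq3$ parallel strands may be erased, at the cost of a factor $N$, if
the strands are cut and the two sets of ends are closed by a planar trivalent
tree and its mirror image. Corresponding inner edges of the two trees share a
color $b$, summed with weight $\Delta_b$.
\item\label{r:cut} \emph{Splitting.} If a sphere meets $G$ transversely in
three points, then $\br G=\br{G_1}\br{G_2}$, where $G_1$ and $G_2$ are the two
sides, each closed by a trivalent vertex.
\end{enumerate}

Suppose that each edge $xy$ of a $3$-simplex $t$ has a color $j_{xy}$. The
\emph{$6j$-symbol} $\br t$ is the bracket of the tetrahedral graph dual to
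$\partial t$. We name simplices by their vertices and abbreviate
$\Delta_{j_{xy}}$ to $\Delta_{xy}$. Then (see \cite{KL,TV})
\begin{align}
\sum_{j_{op}}\Delta_{op}\br{opuv}\br{opvw}\br{opwu}
&=\br{ouvw}\br{puvw},\label{eq:BE}\\
\sum_{j_{ou},j_{ov},j_{ow}}\Delta_{ou}\Delta_{ov}\Delta_{ow}\br{ouvw}^2
&=N\quad\text{if the triangle $uvw$ is admissible.}\label{eq:orth}
\end{align}
The first is the Biedenharn--Elliott identity. In the second, orthogonality
gives $\sum_{j_{ow}}\Delta_{ow}\br{ouvw}^2=1/\Delta_{uv}$ when $ouv$ is
admissible, and the sum of $\Delta_{ov}$ over the admissible values of $j_{ov}$
is $\Delta_{ou}\Delta_{uv}$.

\subsection{The Yokota invariant of a planar graph}

\begin{dfn}[\cite{Yok}]\label{dfn:yok}
Let $\Gamma\subseteq S^2$ be a graph with all valences at least $3$, and let
$col$ assign a color to each edge. Replace each vertex by a planar trivalent
tree, obtaining a \emph{desingularization} $\Gamma'$. Then
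\[
Y_r(\Gamma,col)=\sum_{col'}\Big(\prod_{e\text{ new}}\Delta_{col'(e)}\Big)
\br{\Gamma',col\cup col'}^2,
\]
where $col'$ runs over the colorings of the new edges. The result is real and
independent of $\Gamma'$.
\end{dfn}

In particular the values of $Y_r(T,\cdot)$ are the squares of the
$6j$-symbols.

\begin{oss}\label{rmk:sign}
This is Yokota's invariant as it is given in \cite{BFG}, \cite{BY} and
\cite[Remark 2.8]{Bel}. In \cite[Definition 2.7]{Bel} it is rewritten with
$|\br{\Gamma'}|^2$ in place of $\br{\Gamma'}^2$. At our root of unity a unitary
bracket can be imaginary, and the modulus has to be dropped for the sum to be
independent of $\Gamma'$. Indeed, with the modulus, the two desingularizations
of a vertex with two loops colored $a$ and $b$ would give $\Delta_a\Delta_b$
and $|\Delta_a\Delta_b|$.

Thus $Y_r$ can be negative on a trivalent graph: coloring a triangle of $T$
with $a$ and the other edges with $0$ gives $1/\Delta_a$. The sharpness
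argument in \cite{Bel} takes all such values to be non-negative. We will
estimate the negative ones instead.
\end{oss}

A \emph{vertex sum} $\Gamma_1\#\Gamma_2$ of two graphs in $S^2$ is formed by
removing a disk around a trivalent vertex of each and gluing the complements so
that the three loose ends match. Desingularizing the summands and applying rule
(\ref{r:cut}) to each term gives, for the induced colorings,
\begin{equation}\label{eq:vsum}
Y_r(\Gamma_1\#\Gamma_2,col)=Y_r(\Gamma_1,col_1)\,Y_r(\Gamma_2,col_2).
\end{equation}

\section{Two estimates for the tetrahedron}\label{sec:tet}

The Lobachevsky function $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ vanishes at
the multiples of $\pi/2$ and is concave on $[0,\pi/2]$. Moreover
$8\Lambda(\pi/4)=v_8$ and $|\Lambda|\leq m:=\Lambda(\pi/6)<0.5075$. Since
$|2\sin t|\leq2$,
\begin{equation}\label{eq:lip}
-\Lambda(x+y)\leq y\log2-\Lambda(x)\qquad\text{for }y\geq0.
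\end{equation}
For $\xi,\eta\in\mathbb R^4$ put
\[
F(\xi,\eta)=\sum_{i=1}^4\big(\Lambda(\xi_i)+\Lambda(\eta_i)\big)
-\frac12\sum_{i,j=1}^4\Lambda(\xi_i+\eta_j).
\]

\begin{lem}\label{lem:rough}
Suppose that the eight numbers $\xi_i,\eta_j$ are non-negative with sum $2\pi$,
and that $\xi_i+\eta_j\geq\pi$ for some $i,j$. Then $F(\xi,\eta)<3.63$.
\end{lem}

\begin{proof}
By symmetry we may assume $\xi_4+\eta_4\geq\pi$. Let the indices now run over
$1,2,3$, and put $\sigma=\sum_i(\xi_i+\eta_i)\leq\pi$ and
$S=\sum_i(\Lambda(\xi_i)+\Lambda(\eta_i))\leq6m$. Then
\begin{align*}
-\sum_{i,j}\Lambda(\xi_i+\eta_j)&\leq\tfrac32(\sigma\log2-S),\\
-\sum_i\big(\Lambda(\xi_4+\eta_i)+\Lambda(\eta_4+\xi_i)\big)
&\leq\tfrac23\big(\sigma\log2-3\Lambda(\xi_4)-3\Lambda(\eta_4)\big)
+\tfrac13\cdot6m,\\
-\Lambda(\xi_4+\eta_4)&\leq(\pi-\sigma)\log2.
\end{align*}
The first line averages the two ways of applying \eqref{eq:lip} to each term.
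The second is a weighted average of \eqref{eq:lip} and $-\Lambda\leq m$. The
third is \eqref{eq:lip} with $x=\pi$. Adding them,
\[
2F\leq\tfrac12S+2m+\big(\pi+\tfrac76\sigma\big)\log2
\leq5m+\tfrac{13}6\pi\log2<2.538+4.719<7.26.\qedhere
\]
\end{proof}

From now on let
\[
X=e^{v_8r/\pi},\qquad X_-=e^{3.63\,r/\pi}.
\]
Since $3.63<v_8$, the ratio $X_-/X$ is exponentially small.

\begin{prop}\label{prop:tet}
We have $Y_r(T,c)\asymp X$. If $Y_r(T,col)<0$, then $|Y_r(T,col)|\preceq X_-$.
\end{prop}

\begin{proof}
Take a coloring that is admissible at every vertex. Let $T_1,\dots,T_4$ be the
half-sums of the colors at the four vertices, and $Q_1,Q_2,Q_3$ the half-sums
along the three $4$-cycles. The usual formula for the $6j$-symbol \cite{KL}
reads
\[
Y_r(T,col)=\frac{\prod_{i,j}[Q_j-T_i]!}{\prod_i[T_i+1]!}
\left(\sum_{z=\max T_i}^{\min Q_j}
\frac{(-1)^z[z+1]!}{\prod_i[z-T_i]!\prod_j[Q_j-z]!}\right)^2.
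\]
Put $Q_4=r-2$; the terms with $z>Q_4$ vanish. From $\{r-k\}=-\{k\}$ we get
$\{k+1\}!\,\{Q_4-k\}!=(-1)^{k+1}\{r-1\}!$. Apply this with $k=z$ and $k=T_i$.
As $|\{r-1\}!|=r$ and $\sum T_i$ is even, the formula becomes
\begin{equation}\label{eq:sym}
Y_r(T,col)=\frac{\{1\}^2}{r^2}\prod_{i,j=1}^4\{Q_j-T_i\}!
\left(\sum_{z=\max T_i}^{\min Q_j}\ \prod_{i=1}^4
\frac1{\{z-T_i\}!\,\{Q_i-z\}!}\right)^2.
\end{equation}

The factorial $\{k\}!$ is positive for $k<r/2$. Comparing a sum with an
integral gives
$\log|\{k\}!|=-\frac r{2\pi}\Lambda(\frac{2\pi k}r)+O(\log r)$, uniformly for
$0\leq k<r$ \cite[Proposition 4.1]{DK}. Hence
\begin{equation}\label{eq:exp}
|Y_r(T,col)|=\Big(\sum_z\pm\,e^{\frac r{2\pi}F(\xi,\eta)+O(\log r)}\Big)^2,
\qquad\xi_i=\tfrac{2\pi}r(z-T_i),\quad\eta_j=\tfrac{2\pi}r(Q_j-z).
\end{equation}
These eight numbers are non-negative, with sum $2\pi-4\pi/r$. We may move them
by $O(1/r)$ without affecting \eqref{eq:exp}, because $\Lambda'$ has only
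logarithmic singularities.

If $Y_r(T,col)<0$, then \eqref{eq:sym} forces $Q_j-T_i>r/2$ for some $i,j$. So
$\xi_i+\eta_j>\pi$ for every $z$. After adding $4\pi/r$ to $\xi_i$, Lemma
\ref{lem:rough} applies to every term of \eqref{eq:exp}, and
$|Y_r(T,col)|\preceq X_-$.

If $col=c$, then every $Q_j-T_i$ is $r/4+O(1)$. For large $r$ all the
factorials in \eqref{eq:sym} are therefore positive, and there is no
cancellation. The $\xi_i$ have a common value $x$, which runs through
$[0,\pi/2]$ in steps of $2\pi/r$, and $\eta_j=\pi/2-x+O(1/r)$. So $F$ may be
replaced by $4\Lambda(x)+4\Lambda(\pi/2-x)$. By concavity this has maximum
$8\Lambda(\pi/4)=v_8$, and $Y_r(T,c)\asymp X$.
\end{proof}

\section{The Fourier transform for stacked triangulations}\label{sec:fourier}

A \emph{stacked triangulation with $n$ tetrahedra} is a graph $\Gamma$ obtained
from $T$ by $n-1$ triangulation moves; it has $n+3$ vertices. Its tetrahedra
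$t_1,\dots,t_n$ are the simplex spanned by $T$ and, for each move that puts a
vertex $p$ in a face $uvw$, the simplex $puvw$. A coloring $j$ of $\Gamma$
colors the edges of every $t_k$, and so defines $6j$-symbols $\br{t_k}_j$.

\begin{prop}\label{prop:sum}
For a stacked triangulation $\Gamma$ with $n$ tetrahedra,
\begin{equation}\label{eq:sum}
N^{n+2}\,Y_r(\Gamma,col)=\sum_j\ \prod_eH(col(e),j_e)\prod_{k=1}^n\br{t_k}_j^2,
\end{equation}
where $j$ runs over the colorings of $\Gamma$ and $e$ over its edges.
\end{prop}

\begin{proof}
We evaluate one link in two ways. Draw $\Gamma$ and its dual $\Gamma^*$ on the
middle sphere of $S^2\times[-1,1]\subseteq S^3$. For each vertex $v$ of
$\Gamma$, let $D_v$ be the face of $\Gamma^*$ containing $v$, slightly shrunk.
For each edge $e=vw$, let $e'$ be $e$ slightly shortened, with its ends still
inside $D_v$ and $D_w$. The link $L$ consists of the horizontal circles
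$\partial D_v$, colored $\Omega$, and the vertical circles
$R_e=\partial(e'\times[-1,1])$, colored $col(e)$. All are $0$-framed.

\emph{Step 1: erase the horizontal circles.} The circle $\partial D_v$
surrounds one vertical strand for each edge at $v$. Applying rule
(\ref{r:kill}) at every vertex leaves two unlinked copies of a planar
desingularization of $\Gamma$, one above the middle sphere and one below it.
The weights are those of Definition \ref{dfn:yok}, so
$\br L=N^{n+3}\,Y_r(\Gamma,col)$.

\emph{Step 2: erase the vertical circles instead.} Expand each $\Omega$, so
that $\partial D_v$ has a color $i_v$ summed with weight $\Delta_{i_v}$. For
$e=vw$, the circle $R_e$ surrounds the two strands of $\partial D_v$ and
$\partial D_w$ that run along the dual edge. Fuse them into a strand of color
$j_e$ and erase $R_e$. By rules (\ref{r:fus}) and (\ref{r:ring}), the color
$j_e$ is summed with weight $H(col(e),j_e)$.

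What remains is $(\Gamma^*,j)$ with every vertex blown up; the triangle inside
the face $uvw$ of $\Gamma$ has colors $i_u,i_v,i_w$. Think of $i_v$ as the
color of an edge joining $v$ to a cone point $o$. By rule (\ref{r:cut}), that
triangle splits off a factor $\br{ouvw}$. Hence
\[
\br L=\sum_j\prod_eH(col(e),j_e)\,\br{\Gamma^*,j}\,Z(\Gamma,j),\qquad
Z(\Gamma,j)=\sum_i\prod_v\Delta_{i_v}\prod_{\text{faces }uvw}\br{ouvw}.
\]

\emph{Step 3: compute the last two factors.} Build $\Gamma$ by $n$
triangulation moves, starting from a single triangle in $S^2$, which has two
faces. We may assume that this triangle is admissible, since otherwise
$\br{\Gamma^*,j}=\br{t_1}_j=0$. Its dual is a theta graph, with bracket $1$,
and $Z=N$ by \eqref{eq:orth}. Putting a vertex $p$ in a face $uvw$ multiplies
both quantities by $\br{puvw}$: the first by rule (\ref{r:cut}), the second by
\eqref{eq:BE}. Therefore $\br{\Gamma^*,j}\,Z(\Gamma,j)=N\prod_k\br{t_k}_j^2$.
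\end{proof}

Since $c+1=\frac{r\pm1}2$ and every $b\in I_r$ is even,
\begin{equation}\label{eq:H}
H(c,b)=\mp\frac{\sin(\pi(b+1)/r)}{\sin(2\pi/r)}.
\end{equation}
The sign of this number does not depend on $b$, and its modulus is at least
$1/2$. So for $col=c$ the weights $\prod_eH(c,j_e)$ in \eqref{eq:sum} all have
the same sign, and modulus $\asymp1$. This gives both the upper bound and its
sharpness.

\begin{prop}\label{prop:stacked}
For a stacked triangulation $\Gamma$ with $n$ tetrahedra,
\begin{equation}\label{eq:goal}
|Y_r(\Gamma,col)|\preceq X^n\quad\text{for all }col,
\qquad\text{and}\qquad|Y_r(\Gamma,c)|\asymp X^n.
\end{equation}
\end{prop}

\begin{proof}
First take $\Gamma=T$ and $col=c$ in \eqref{eq:sum}. As $T$ has six edges, this
writes $N^3Y_r(T,c)$ as a sum of all the squared $6j$-symbols with positive
weights $\asymp1$. By Proposition \ref{prop:tet}, the sum is $\preceq X$ and
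its negative terms have total modulus $\preceq X_-$. So its positive terms have
total $\preceq X$, and therefore
\begin{equation}\label{eq:6j}
|\br t^2|\preceq X\qquad\text{for every colored simplex }t.
\end{equation}

For general $\Gamma$, inserting \eqref{eq:6j} in \eqref{eq:sum} gives the upper
bound. Now take $col=c$ and factor out the common sign of the weights. A
negative term must contain a negative factor $\br{t_k}_j^2$, so the negative
terms have total modulus $\preceq X_-X^{n-1}$. This is exponentially smaller
than the term $j=c$, which is positive and $\asymp X^n$. Hence
$X^n\preceq|Y_r(\Gamma,c)|$.
\end{proof}

\begin{oss}
Inequality \eqref{eq:6j} is \cite[Theorem 1.2]{BDKY} for even colors.
\end{oss}

\section{The Upper Bound Conjecture}\label{sec:ub}

It remains to allow blow-ups and to identify the volume; here we follow
\cite{Bel}. Define classes $\mathcal G_n$, $n\geq1$, recursively: a graph is in
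$\mathcal G_n$ if it is a stacked triangulation with $n$ tetrahedra, or a
vertex sum of graphs in $\mathcal G_{n_1}$ and $\mathcal G_{n_2}$ with
$n_1+n_2=n$. By Proposition \ref{prop:stacked} and \eqref{eq:vsum}, every graph
in $\mathcal G_n$ satisfies \eqref{eq:goal}.

\begin{lem}\label{lem:class}
Each of the two moves takes a graph in $\mathcal G_n$ to a graph in
$\mathcal G_{n+1}$.
\end{lem}

\begin{proof}
A blow-up is a vertex sum with $T$. For a triangulation move we use induction
on $n$, the case of a stacked triangulation being clear. In
$\Gamma_1\#\Gamma_2$, each face crossing the gluing circle has at least
$3+3-2=4$ sides. A triangular face is therefore a face of one summand, not
incident to the vertex used for the sum. So the move can be performed on that
summand before taking the sum.
\end{proof}

\begin{prop}\label{prop:vol}
If $\Gamma$ is built from $T$ with $g$ moves, then
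$\vol(\overline\Gamma)=(g+1)v_8$.
\end{prop}

\begin{proof}
The truncation $P$ of $\overline\Gamma$ is a right-angled ideal polyhedron
whose $1$-skeleton is the medial graph of $\Gamma$ \cite[Section 3.4]{maxvol}.
That is, its vertices are the edges of $\Gamma$, and two are adjacent when they
are consecutive along a face. By Andreev's theorem \cite{And}, a right-angled
ideal polyhedron is determined up to isometry by its combinatorics. For
$\Gamma=T$ it is the regular ideal octahedron.

A trivalent vertex or a triangular face of $\Gamma$ gives a triangular face
$x_1x_2x_3$ of $P$. The two moves change the medial graph in the same way: the
edges $x_ix_j$ are deleted, a triangle $y_1y_2y_3$ is added, and $y_k$ is
joined to $x_i$ for $i\neq k$. Now glue a regular ideal octahedron to $P$ along
$x_1x_2x_3$, which is possible because all ideal triangles are congruent. The
dihedral angles along the edges $x_ix_j$ add up to $\pi$, so these edges
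disappear. The union is a convex right-angled ideal polyhedron whose
$1$-skeleton is the new medial graph. Thus each move adds $v_8$ to the volume.
\end{proof}

\begin{teo}\label{teo:main}
Conjecture \ref{cnj:ub} holds for every graph $\Gamma$ built from $T$ by
blow-ups of trivalent vertices and triangulations of triangular faces.
\end{teo}

\begin{proof}
If $g$ moves are used, then $\Gamma\in\mathcal G_{g+1}$ by Lemma
\ref{lem:class}, so \eqref{eq:goal} holds with $n=g+1$. Taking logarithms,
\[
\frac\pi r\log|Y_r(\Gamma,col)|\leq(g+1)v_8+O\Big(\frac{\log r}r\Big)
\]
uniformly in $col$, with equality for $col=c$. By Proposition \ref{prop:vol},
$(g+1)v_8=\vol(\overline\Gamma)$.
\end{proof}

\end{document}
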